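\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries A Sharp Threshold for\\ Distributed Vertex Cover Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

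\begin{document}
\maketitle

\begin{abstract}
A batch schedule turns one vertex cover of a network into another by changing an independent set of vertices at a time. Its cost is the size of the largest cover that can arise on the way, and this is at least $M$, the size of the larger input cover. Censor-Hillel, Maus, Romem-Peled and Tonoyan showed that if the symmetric difference of the covers induces a cactus, then for fixed $\eps$ a schedule with $O(1/\eps)$ batches and cost $(1+\eps)M+3$ can be computed in $O(\log^* n)$ rounds.

We show that no structural assumption is needed: it is enough that good schedules \emph{exist}. In every hereditary class that admits schedules of cost $M+o(M/\log M)$, of any length, a schedule with $O(1/\eps)$ batches and cost $(1+\eps)M+O(1)$ can be computed deterministically in $O(\log^* n)$ rounds of the \LOCAL model. This covers all hereditary classes with separators of size $o(n/\log n)$, and also classes without sublinear separators. The threshold is sharp. For every $c>0$ there is a hereditary class of bounded degree that admits schedules of cost $M+cM/\log M$ for large $M$, and on which, for some $\eps>0$, the same task takes $\Omega(\log n)$ rounds.
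\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that every link of a network must be watched by one of its two ends, so that the nodes on duty form a vertex cover $\alpha$. The network wants to hand the duty over to another cover $\beta$. No link may be left unwatched during the handover, and few nodes should be on duty at any moment. There is no coordinator, so the nodes have to plan the handover themselves, and many of them should be able to switch at once.

Censor-Hillel, Maus, Romem-Peled and Tonoyan~\cite{CMRT} formalized this task. A \emph{schedule} is a sequence of \emph{batches}, each an independent set of vertices that change their status. Its \emph{cost} is the size of the largest cover that can occur, whatever the order of the changes within a batch. The cost is at least $M=\max\{|\alpha|,|\beta|\}$. We call the amount by which the cheapest schedule exceeds $M$ the \emph{overhead} of the instance.

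\subparagraph*{Existence versus computation.}
Cactus graphs have overhead at most $2$. The main theorem of~\cite{CMRT} says that this can nearly be matched by a fast distributed algorithm: if $\alpha\oplus\beta$ induces a cactus, then a schedule with $O(1/\eps)$ batches and cost at most $(1+\eps)M+3$ can be computed in $O(\log^*(n)/\eps)$ rounds. For planar graphs that paper needs polylogarithmic time. It also constructs a non-hereditary family in which good schedules exist but cannot be computed quickly. This leaves the following question:
\emph{If all graphs of a hereditary class have good schedules, can such schedules be found in $O(\log^* n)$ rounds?}

\subparagraph*{The limits of separators.}
The algorithms of~\cite{CMRT} for cactus and planar graphs delete a few vertices so that the graph falls into clusters of small diameter. This method cannot answer the question. Subdivide every edge of a cubic expander once. The result and all of its subgraphs have overhead at most $2$, just like a cactus (Observation~\ref{obs:subdiv}). Yet after deleting $o(n)$ vertices there is still a component of linear size and logarithmic diameter.

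\subsection{Our Contribution}

We determine how good the schedules must be for the answer to be positive. A class has \emph{overhead at most $f$} if every graph in it, with every pair of vertex covers, has a schedule of cost at most $M+f(M)$. A schedule is \emph{monotone} if it changes each vertex at most once, and $\OPT$ is the least cost of a monotone schedule for the given instance.

\subparagraph*{Distributed computation of schedules.}
Our main result assumes only that good schedules exist. They may be arbitrarily long and need not be monotone.

\begin{theorem}[Hereditary Reconfiguration]\label{thm:main}
Let $\cG$ be a hereditary class with overhead $o(M/\log M)$, and let $\eps\in(0,1)$. There is a deterministic \LOCAL algorithm that, for every connected $n$-node graph $G$ and vertex covers $\alpha,\beta$ with $G[\alpha\oplus\beta]\in\cG$, computes a monotone $O(1/\eps)$-batch schedule of cost at most $\OPT+\eps M$ in $O_{\cG,\eps}(\log^* n)$ rounds. If $M$ is at least a constant $M_0(\cG,\eps)$, the cost is at most $(1+\eps)M$.
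\end{theorem}

The constant in the number of batches is absolute. For fixed $\eps$ the runtime is optimal already on cycles, and $\Omega(1/\eps)$ batches are needed already on paths~\cite{CMRT}. On cactus graphs we obtain cost $(1+\eps)M+2$. The overhead of a graph is at most the maximum of its pathwidth and $1$~\cite{dBJM}, so the theorem applies to every hereditary class with balanced separators of size $o(n/\log n)$, and in particular to planar and minor-free graphs. It also applies to the $1$-subdivisions of all graphs.

\subparagraph*{The threshold is sharp.}
If $o(M/\log M)$ is replaced by any constant multiple of $M/\log M$, the complexity can jump from $\log^* n$ to $\log n$.

\begin{theorem}[Lower Bound]\label{thm:lower}
\begin{enumerate}
\item For every $c>0$ there are $\eps>0$ and a hereditary class of bounded degree, with overhead at most $cM/\log M$ for all large $M$, on which every deterministic algorithm that achieves cost $(1+\eps)M+o(M)$ needs $\Omega(\log n)$ rounds.
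\item For every $\eps>0$ there is a hereditary class of bounded degree, with overhead $O(M/\log M)$, on which every deterministic algorithm that achieves cost $(2-\eps)M+o(M)$ needs $\Omega(\log n)$ rounds.
\end{enumerate}
Both bounds hold for schedules of any length, monotone or not.
\end{theorem}

Two caveats are in order. We do not optimize the dependence of the runtime on $\eps$; our constants are enormous, and on cactus graphs the bound of~\cite{CMRT} is better in this respect. Also, Theorem~\ref{thm:lower} says that some classes at the threshold are hard, not that all of them are.

\subparagraph*{Our approach.}
Contract a nearly maximum matching of $G[\alpha\oplus\beta]$. This gives a digraph whose arcs say which matched pair must be reconfigured before which. The digraph need not have small separators. Our structural result (Theorem~\ref{thm:circ}) is that every approximate \emph{circulation} in it does. Gradient descent then locally finds a potential such that each arc either climbs steeply or carries a fair amount of such a circulation. We cluster along arcs of the second kind and order the clusters by potential. This gives a schedule of constant length, and a second gradient descent compresses it to $O(1/\eps)$ batches.

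The usual way to exploit separators is to apply them recursively. This needs $\sum_i f(2^i)/2^i<\infty$, so it stops short of the threshold, and it does not directly apply to our one-directional cuts. Instead we show that a circulation without small separators yields a graph of large girth, and that such a graph contains, at a single scale, an instance with overhead $\Omega(M/\log M)$.

\subsection{Related Work}

The closest work is~\cite{CMRT}, whose model we use. We know of no later work on this distributed problem. Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW} and Chang~\cite{Chang} compute low-diameter decompositions of minor-free graphs in $O(\log^* n)$ rounds. These can be plugged into the framework of~\cite{CMRT}, so we do not regard the minor-free case of Theorem~\ref{thm:main} as new. In the centralized setting, de Berg, Jansen and Mukherjee~\cite{dBJM} study the overhead of hereditary classes, and Hoang, Ohsaka, Saito and Tamura~\cite{HOST} give approximation schemes for independent set reconfiguration on minor-free graphs.

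Czumaj, Shapira and Sohler~\cite{CSS} show that hereditary classes with edge separators of size $n/(\log n\,(\log\log n)^2)$ can be cut into pieces of bounded size. Moshkovitz and Shapira~\cite{MS} use subgraphs of the hypercube to show that this fails at $n(\log\log n)^2/\log n$. The graphs in our lower bound follow their approach and the lifts of Ostrovskii~\cite{Ost}.

Several of our tools have earlier sources. Contracting a matching to a digraph is standard, and our models are a variant of matching minors (see~\cite{HRW}). Extracting a random structure of large girth from an expanding graph is in the spirit of Gaboriau and Lyons~\cite{GL} and Kun~\cite{Kun}. We count walks with forbidden subwalks in the manner of Rosenfeld~\cite{Ros}. Our potentials resemble matrix balancing~\cite{Osb}. The greedy clustering follows Hassidim, Kelner, Nguyen and Onak~\cite{HKNO}, and the merging of regions follows Kutten and Peleg~\cite{KP}.

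\subparagraph*{Roadmap.}
Section~\ref{sec:defs} has the definitions. Section~\ref{sec:structure} proves the structural results, and Section~\ref{sec:dist} proves Theorem~\ref{thm:main}. The argument for graphs of large girth and the proof of Theorem~\ref{thm:lower} are in the appendix.

\section{Problem Statement, Definitions, and Notation}\label{sec:defs}

Graphs are finite, and $\log$ is to base $2$.

\begin{definition}[Schedule~\cite{CMRT}]
An \emph{$\ell$-batch schedule} from $\alpha$ to $\beta$ is a sequence $\alpha=V_0,\dots,V_\ell=\beta$ of vertex covers in which every batch $V_i\oplus V_{i+1}$ is an independent set. Its \emph{cost} is $\max_i|V_i\cup V_{i+1}|$. It is \emph{sequential} if every batch is a single vertex.
\end{definition}

Any schedule can be made sequential at no extra cost, by performing the additions of each batch before its removals.

Every bipartite graph comes with two sides, $A$ and $B$. It is \emph{balanced of order $m$} if both sides have $m$ vertices. We then write $\ov(H)$ for the least cost of a schedule from $A$ to $B$, minus $m$.

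\begin{definition}[Tame Graphs]
A function $f\ge0$ is \emph{admissible} if it is non-decreasing and $f(m)=o(m/\log m)$. A bipartite graph is \emph{$f$-tame} if $\ov(H')\le f(m)$ for every $m$ and every balanced subgraph $H'$ of order $m$.
\end{definition}

A schedule stays valid when edges are deleted. Hence, for a class $\cG$ as in Theorem~\ref{thm:main}, there is an admissible $f$ such that every bipartite graph in $\cG$ is $f$-tame. This is the only property of $\cG$ that we use.

\subparagraph*{The digraph of a matching.}
Let $\mu$ be a matching in a bipartite graph $H$. The digraph $D_\mu$ has a \emph{node} $v$ for each edge $a_vb_v\in\mu$, where $a_v\in A$ and $b_v\in B$. It has an arc $(u,v)$ whenever $u\ne v$ and $b_ua_v\in E(H)$. We write $\nu=|\mu|$. A \emph{flow} is a non-negative weighting $x$ of the arcs in which the weights $x^+(v)$ leaving and $x^-(v)$ entering each node are at most $1$. Its \emph{imbalance} is $\sum_v|x^+(v)-x^-(v)|$.

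\subparagraph*{The \LOCAL model.}
The vertices of $G$ exchange messages of unbounded size with their neighbors in synchronous rounds. They have distinct IDs of polynomial size and know a polynomial upper bound on $n$. Each vertex knows whether it lies in $\alpha$ and in $\beta$, and must output the batches in which it changes.

\medskip
We end this section with the example from the introduction.

\begin{observation}\label{obs:subdiv}
The class of all subgraphs of $1$-subdivisions has overhead at most $2$.
\end{observation}
\begin{proof}
In each component of $G[\alpha\oplus\beta]$, one side has maximum degree at most $2$. Reversing the schedule if necessary, assume that this side is to be removed. Add the vertices of the other side so that each one after the first shares a neighbor with an earlier one, and remove every vertex as soon as possible. When the $j$-th vertex is added, at least $j-2$ vertices have been removed. So each component has overhead at most $2$. Process the components one at a time, starting with those in which the cover does not grow.
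\end{proof}

\section{The Structure of Graphs with Good Schedules}\label{sec:structure}

\subsection{Models}

We first show that tameness passes to certain minors.

\begin{definition}[Model]
Let $F$ and $H$ be bipartite. An \emph{$L$-model} of $F$ in $H$ consists of
\begin{enumerate}
\item a side-preserving identification of $V(F)$ with a set of \emph{terminals} in $H$,
\item a matching $\mu$ of $H$ that covers no terminal, and
\item for each $ab\in E(F)$, a $\mu$-augmenting path from $a$ to $b$ with at most $L$ vertices,
\end{enumerate}
such that disjoint edges of $F$ have vertex-disjoint paths.
\end{definition}

A model of $F$ restricts to a model of every subgraph of $F$.

\begin{lemma}\label{lem:model}
Let $F$ be balanced of order $m$ with $e$ edges. If $F$ has an $L$-model in an $f$-tame graph, with $f$ non-decreasing, then $\ov(F)\le f(m+Le)$.
\end{lemma}
\begin{proof}
Let $H'$ be the union of the terminals and the paths, and restrict $\mu$ to $H'$. Then $H'$ is balanced of order $m+|\mu|\le m+Le$. For $h\in\mu$, the edges of $F$ whose paths contain $h$ pairwise intersect. As $F$ is bipartite, they have a common vertex $c(h)$. For $Z\subseteq V(H')$ define the \emph{projection}
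\[
Z^*=(Z\cap V(F))\cup\{c(h): h\in\mu,\ h\subseteq Z\}.
\]
Let $Z$ be a vertex cover of $H'$. It meets every edge of $\mu$, so
\begin{equation}\label{eq:proj}
|Z^*|\le |Z|-|\mu|.
\end{equation}
A path of the model with $j$ edges of $\mu$ has a perfect matching of size $j+1$. So $Z$ contains an end of the path, or both ends of one of these $j$ edges. Hence $Z^*$ is a vertex cover of $F$. The sides of $H'$ project to the sides of $F$, and adding a vertex to $Z$ adds at most one vertex to $Z^*$. A sequential schedule for $H'$ therefore projects to one for $F$, and \eqref{eq:proj} gives $\ov(F)\le\ov(H')$.
\end{proof}

\subsection{Circulations Have Small Separators}

Fix the absolute constant $\Delta=2^{9000}$. The following theorem is where the threshold enters. We prove it in Appendix~\ref{app:girth}.

\begin{theorem}[Large Girth]\label{thm:girth}
For every admissible $f$ there is $g$ such that no non-empty $f$-tame graph has girth greater than $g$ and all degrees in $[\Delta/80,\Delta]$.
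\end{theorem}

We use it to prove the main structural result.

\begin{theorem}[Circulations]\label{thm:circ}
For every admissible $f$ and $\eps\in(0,1)$ there are $\sigma>0$ and an integer $K$ with the following property. Let $\mu$ be a matching in an $f$-tame graph $H$, and let $x$ be a flow on $D_\mu$ with imbalance at most $\sigma\nu$. Then the nodes can be partitioned into parts of size at most $K$ so that the arcs between different parts carry total flow at most $\eps\nu$.
\end{theorem}

\begin{proof}
Put $d_0=\Delta/20$ and $\rho=(1-\eps^2/128)^{1/2}$. Choose an integer $L$ so large that, with $p=L^{-3}$,
\begin{equation}\label{eq:L}
2d_0\rho^L\le p\qquad\text{and}\qquad 2\rho^L+2pL+2pd_0(L+1)^2/\eps+4L^3d_0^3\rho^{4L}\le 1/10.
\end{equation}
Let $L'=\lceil 20L/\eps\rceil$ and $\sigma=\eps/(20L)$. Take $g\ge4$ from Theorem~\ref{thm:girth} for the admissible function $f'(m)=f(m+2L'\Delta m)$. Finally choose $K$ with $K^{-1/2}\le(1-\rho)\rho^{gL}$. Suppose that the required partition does not exist.

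\subparagraph*{An expanding set.}
Let $W$ initially contain all nodes. As long as possible, remove from $W$ a set $C$ with $1\le |C|\le K$ such that the total flow between $C$ and $W\setminus C$, in both directions, is less than $\eps|C|/2$. At the end $|W|>\eps\nu/2$, since otherwise the removed sets and the singletons of $W$ would form the required partition.

Add total weight at most $\sigma\nu$ to $x$, on pairs that need not be arcs, from nodes with $x^->x^+$ to nodes with $x^+>x^-$, so that all nodes become balanced. For $u\ne v$ let $P(u,v)$ be half the resulting weight, and choose $P(u,u)\ge1/2$ so that $P$ is doubly stochastic. A step between distinct nodes is \emph{illegal} if it is not along an arc. The illegal entries of $P$ sum to at most $\sigma\nu$.

Let $R$ be the transition matrix of the chain $P$ observed only at its visits to $W$. It is doubly stochastic, and $R\ge P$ on $W\times W$. So $R(v,v)\ge1/2$, and every $C\subseteq W$ with $|C|\le K$ satisfies $R(C,W\setminus C)+R(W\setminus C,C)\ge\eps|C|/4$.

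\subparagraph*{The chain spreads out.}
Let $\phi\ge0$ be a vector on $W$ with support of size at most $K$. Integrating the last inequality over the level sets of $\phi^2$ gives $\sum_{v,w}R(v,w)|\phi(v)^2-\phi(w)^2|\ge\eps\|\phi\|_2^2/4$. By Cauchy--Schwarz,
\[
\mathcal E:=\sum_{v,w}R(v,w)(\phi(v)-\phi(w))^2\ge\eps^2\|\phi\|_2^2/64.
\]
The difference $\|\phi\|_2^2-\|R\phi\|_2^2$ is the sum over $v$ of the variance of $\phi$ under $R(v,\cdot)$. Since $R(v,v)\ge1/2$, this is at least $\mathcal E/2$. Thus $\|R\phi\|_2\le\rho\|\phi\|_2$. Splitting an arbitrary probability vector as $\phi=(\phi-1/K)_++\min\{\phi,1/K\}$ gives $\|R\phi\|_2\le\rho\|\phi\|_2+K^{-1/2}$. The same holds for $R^{\mathsf T}$. By iteration and the choice of $K$,
\begin{equation}\label{eq:spread}
\text{every entry of a product of $j\le gL$ factors from $\{R,R^{\mathsf T}\}$ is at most $2\rho^j$.}
\end{equation}

A \emph{tour} is a walk of $P$ that starts in $W$ and stops at its $L$-th return to $W$. Its last node is distributed according to $Q=R^L$. For every node $u$,
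\begin{equation}\label{eq:kac}
\sum_{s\in W}\E[\text{number of steps taken from $u$ by the tour from $s$}]\le L.
\end{equation}
Indeed, for a single return the sum is the probability that the chain $P^{\mathsf T}$ started at $u$ ever visits $W$. Since $R$ is doubly stochastic, each of the $L$ returns contributes this same amount.

\subparagraph*{A random bipartite graph.}
Independently make each node of $W$ a \emph{source} with probability $p$, a \emph{sink} with probability $p$, and otherwise neither. Independently join each source $s$ to each sink $t$ with probability $d_0Q(s,t)/p$, which is at most $1$ by \eqref{eq:L} and \eqref{eq:spread}. Give each edge $st$ an independent random tour from $s$, conditioned to end at $t$.

Put $Z=pd_0|W|$. The expected number of vertices is $2Z/d_0$. The expected number of edges is $pd_0(|W|-\tr Q)\ge(1-2\rho^L)Z$. A fixed tour of probability $\pi$ with distinct ends is used with probability $pd_0\pi$, and tours with four distinct ends are used independently. We now delete six kinds of edges. The bounds below are on their expected numbers, and use $\nu\le2|W|/\eps$.
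\begin{enumerate}
\item Edges whose tour has more than $L'$ steps: at most $pd_0L\nu/L'\le Z/10$, by \eqref{eq:kac}.
\item Edges whose tour has an illegal step: at most $pd_0L\sigma\nu\le Z/10$, by \eqref{eq:kac}.
\item Edges with an end of degree more than $\Delta$: at most $2(d_0/\Delta)Z=Z/10$. Given an edge, each of its ends has at most $d_0$ other edges in expectation.
\item Edges whose tour visits a source or sink other than its own ends: at most $2pLZ$.
\item Edges whose tour meets the tour of a disjoint edge: at most $\nu(pd_0(L+1))^2\le 2pd_0(L+1)^2Z/\eps$, by \eqref{eq:kac}.
\item Edges on a cycle of length at most $g$: by \eqref{eq:spread}, at most
\[
\sum_{2\le j\le g/2}d_0^{2j}\tr\big((QQ^{\mathsf T})^j\big)\le4|W|(d_0\rho^L)^4=4L^3d_0^3\rho^{4L}Z.
\]
\end{enumerate}
By \eqref{eq:L}, at least $0.6Z$ edges survive in expectation. So in some outcome the number of surviving edges exceeds $d_0/4$ times the number of vertices. Repeatedly deleting vertices of degree at most $d_0/4$ leaves a non-empty graph $J$ with degrees in $[\Delta/80,\Delta]$ and girth greater than $g$.

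Identify each source $s$ of $J$ with $b_s$ and each sink $t$ with $a_t$, and drop these nodes from $\mu$. The tour of an edge $st$ contains a directed path $s,v_1,\dots,v_j,t$. It gives the augmenting path $b_s,a_{v_1},b_{v_1},\dots,a_{v_j},b_{v_j},a_t$. These paths form a $2L'$-model of $J$ in $H$. By Lemma~\ref{lem:model}, $J$ is $f'$-tame, contrary to the choice of $g$.
\end{proof}

Tame graphs may have large degrees. The next corollary lets us deal with them.

\begin{corollary}\label{cor:avg}
For every admissible $f$ there is $C$ such that every $f$-tame graph of maximum degree at most $D$, where $D\ge2$, has average degree at most $C\log D$.
\end{corollary}
\begin{proof}
Pyber, R\"odl and Szemer\'edi~\cite{PRS} proved that for every $k$ there is $C$ such that a graph of maximum degree $D\ge 2$ and average degree at least $C\log D$ has a $k$-regular subgraph. Take $K$ from Theorem~\ref{thm:circ} for $\eps=1/4$, and let $k=2K$. A $k$-regular bipartite subgraph has a perfect matching $\mu$, and the constant flow $1/k$ on its digraph has imbalance $0$. In a partition into parts of size at most $K$, every node sends flow at least $(k-K)/k=1/2$ out of its part. So a tame graph has no such subgraph.
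\end{proof}

\section{Distributed Computation of Schedules}\label{sec:dist}

In this section we prove Theorem~\ref{thm:main}. Let $A=\alpha\setminus\beta$, $B=\beta\setminus\alpha$ and $H=G[A\cup B]$. Then $H$ is bipartite and $f$-tame, and every other edge of $G$ is covered by $\alpha\cap\beta$. Constants may depend on $f$ and $\eps$, and all vertices know them.

In a graph of constant degree, a maximal independent set can be computed in $O(\log^* n)$ rounds~\cite{Linial}. We apply this to conflict graphs, to find maximal families of disjoint connected sets of constant size. In particular, constantly many phases of the Hopcroft--Karp algorithm~\cite{HK} give a matching whose augmenting paths are all longer than any prescribed constant. We also use a standard property of gradient descent.

\begin{fact}\label{fact:gd}
Let $\Phi$ be a convex function on a Euclidean space, with $\tau$-Lipschitz gradient and $\Phi(0)-\inf\Phi\le\Xi$. Let $y_0=0$ and $y_{t+1}=y_t-\nabla\Phi(y_t)/\tau$. Then $\Phi(y_r)\le\Phi(0)$ and $\|\nabla\Phi(y_r)\|_2^2\le2\tau\Xi/r$ for all $r\ge1$.
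\end{fact}
\begin{proof}
Step $t$ decreases $\Phi$ by at least $\|\nabla\Phi(y_t)\|_2^2/(2\tau)$. The map $y\mapsto y-\nabla\Phi(y)/\tau$ is non-expansive, so $\|\nabla\Phi(y_t)\|_2=\tau\|y_{t+1}-y_t\|_2$ does not increase with $t$.
\end{proof}

\subsection{Reducing the Degree}

\begin{lemma}\label{lem:degree}
There is a constant $d$ such that in $O(\log^* n)$ rounds one can compute $S_0\subseteq V(H)$ with $|S_0|\le\eps M$ for which $H-S_0$ has maximum degree at most $d$.
\end{lemma}
\begin{proof}
Take $C$ from Corollary~\ref{cor:avg} and an integer $d\ge2^{16}$ with $4C/\log d\le\eps$. Let $D_0$ be the known bound on $n$. While $D_j>d$, put $D_{j+1}=(\log D_j)^2$ and delete all vertices whose current degree exceeds $D_{j+1}$. There are $O(\log^* n)$ iterations. Before iteration $j$ the degrees sum to at most $2MC\log D_j$, so it deletes at most $2MC/\log D_j$ vertices. Since $\log D_{j+1}\le\frac12\log D_j$, the total is at most $4MC/\log d$.
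\end{proof}

\subsection{Layered Decompositions}

From now on $\mu$ is a matching in $H-S_0$, and ``unmatched'' refers to vertices of $H-S_0$. All in- and out-degrees of $D_\mu$ are at most $d$. A node $v$ is \emph{early} if $b_v$ has an unmatched neighbor, and \emph{late} if $a_v$ has one. The following notion takes the place of the small separator decompositions of~\cite{CMRT}. It permits any number of arcs between pieces, provided that they point upwards.

\begin{definition}[Layered Decomposition]
A \emph{$(K,N)$-layered decomposition} of $D_\mu$ is a partition of its nodes into \emph{pieces}, each with a \emph{level} in $\{0,\dots,N-1\}$. Each piece has at most $K$ nodes, and these are within distance $K$ of each other when directions are ignored. An arc is \emph{backward} unless it lies inside a piece or leads to a strictly higher level.
\end{definition}

We need a local procedure for finding a partition into small parts, given that one exists.

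\begin{lemma}\label{lem:cluster}
Let $K$ be a constant. Suppose that a set of arcs of $D_\mu$ is marked, and that some partition into parts of size at most $K$ has at most $\eps^2\nu/(4d)$ marked arcs between parts. Then in $O(\log^* n)$ rounds one can compute a partition into connected clusters of size at most $K$ with at most $2\eps\nu$ marked arcs between clusters.
\end{lemma}
\begin{proof}
Consider only marked arcs, and ignore their directions. Let $W$ be the set of nodes not yet clustered. A \emph{candidate} is a connected set $C\subseteq W$ with $|C|\le K$ and at most $\eps|C|$ arcs to $W\setminus C$. In each iteration we turn a maximal family of disjoint candidates into clusters.

Intersect the promised parts with $W$ and split them into components. The components that are not candidates have at most $\eps\nu/(2d)$ nodes in total. So if $|W|>\eps\nu/d$, at least $\eps\nu/(2dK)$ components are candidates, and each of them meets a new cluster. After $\lceil2dK/\eps\rceil$ iterations we thus have $|W|\le\eps\nu/d$, and we make these nodes singleton clusters. At most $\eps\nu$ arcs join two of them. At most $\eps\nu$ other arcs join different clusters, as we can charge each to the cluster that was formed first.
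\end{proof}

\begin{lemma}[Layering]\label{lem:layer}
There are constants $K,N,\theta$ such that in $O(\log^* n)$ rounds one can compute a maximal matching $\mu$ of $H-S_0$ and a $(K,N)$-layered decomposition of $D_\mu$ with at most $4\eps\nu$ backward arcs, in which early nodes have level less than $\theta$ and late nodes have level at least $\theta$.
\end{lemma}
\begin{proof}
Let $w=\lceil d/\eps\rceil$ and $\gamma=1/(d(1+e^{2w+1}))$. Take $\sigma$ and $K$ from Theorem~\ref{thm:circ}, applied with $\gamma\eps^2/(4d)$ in place of $\eps$. Put $r=\lceil2/\sigma^2\rceil$ and $h=2r+2w$.

\subparagraph*{The matching.}
Compute $\mu$ so that no augmenting path has $2h+2$ or fewer vertices. Let $Y(v)$ be the minimum of $h$ and the directed distance from $v$ to the set of early nodes. Then $Y(u)\le Y(v)+1$ on every arc $(u,v)$, and $Y=0$ on early nodes. A directed path with $j$ arcs from a late node to an early node gives an augmenting path with $2j+4$ vertices. Hence $Y=h$ on late nodes.

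\subparagraph*{The potential.}
Run $r$ steps of gradient descent on
\[
\Phi(y)=\sum_{\text{arcs }(u,v)}\ln\big(1+e^{y(u)-y(v)}\big).
\]
Its gradient is $d$-Lipschitz, $\Phi\ge0$, and $\Phi(0)\le d\nu$. Each step takes $O(1)$ rounds and changes each coordinate by at most $1$. Let $y$ be the result, so that $|y(v)|\le r$, and define the flow
\[
x(u,v)=\frac1{d\,(1+e^{y(v)-y(u)})}.
\]
The partial derivative of $\Phi$ at $v$ is $d(x^+(v)-x^-(v))$. By Fact~\ref{fact:gd} and Cauchy--Schwarz, the imbalance of $x$ is at most $\nu\sqrt{2/r}\le\sigma\nu$. Mark the arcs $(u,v)$ with $y(v)-y(u)\le2w+1$. Each carries flow at least $\gamma$, so Theorem~\ref{thm:circ} supplies the hypothesis of Lemma~\ref{lem:cluster}. Compute the clusters given by that lemma.

\subparagraph*{The levels.}
Let $z=y+Y$. Each cluster chooses a shift $\eta\in[0,w)$ and gives each of its nodes $v$ the level $\lfloor(z(v)+\eta)/w\rfloor$. It chooses $\eta$ to minimize the number of its internal arcs along which the level decreases. For a uniformly random shift this happens on $(u,v)$ with probability at most $(z(u)-z(v))_+/w$. So the number of such arcs, over all clusters, is at most
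\[
\frac1w\sum_{(u,v)}\big((y(u)-y(v))_++1\big)\le\frac{\Phi(y)+d\nu}{w}\le2\eps\nu.
\]
A piece consists of the nodes of one cluster that have the same level. An unmarked arc has $z(v)-z(u)>2w$, so it leads to a strictly higher level whatever the shifts are. Together with the marked arcs between clusters, we get at most $4\eps\nu$ backward arcs.

Early nodes have $z\le r$, and so have level less than $r/w+1$. Late nodes have $z\ge r+2w$, and so have level greater than $r/w+1$. All levels lie in a range of constant size, and we add a constant to make them non-negative.
\end{proof}

\subsection{Distributed Schedule Compression}

The number $N$ of levels may be much larger than $1/\eps$, and one level may contain most of the nodes. A centralized algorithm would sort the pieces by level and cut the list into $O(1/\eps)$ equal blocks. Our nodes do not know the global sizes of the levels. We therefore let the cutting thresholds vary slowly across the graph.

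\begin{lemma}[Compression]\label{lem:compress}
Let $R=\lceil1/\eps\rceil$. There is a constant $M_0$ such that if $M\ge M_0$, then from the decomposition of Lemma~\ref{lem:layer} one can compute in $O(\log^* n)$ rounds a partition of the nodes into blocks $1,\dots,R$ with the following properties. Every block has at most $2\eps M$ nodes, and the block number decreases along at most $\eps M$ arcs that are not backward.
\end{lemma}
\begin{proof}
Put $\xi=\eps/(8dR)$ and $M_0=\lceil K/\xi\rceil$.

\subparagraph*{Regions.}
Join two vertices of $\alpha\cup\beta$ if their distance in $G$ is at most $2$. The resulting graph is connected, as the other vertices of $G$ form an independent set. Start with singleton \emph{regions} and merge them as follows. Every region points to an adjacent region, if there is one. Compute a maximal matching among these pointers, in $O(\log^* n)$ rounds by Cole--Vishkin coloring~\cite{CV}. Merge the matched pairs, and let each unmatched region join the region it points to. Unless only one region is left, this at least halves their number. After constantly many repetitions there are at most $\xi M/K$ regions, each of constant diameter.

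Assign each piece to the region that contains its vertex of smallest ID. From now on, view a region $Q$ as the set of nodes in its pieces. It sorts these pieces by level, and gives all nodes $v$ of a piece the label
\[
\lambda(v)=(\text{level of the piece})+(\text{number of nodes in earlier pieces of }Q)/|Q|.
\]
Then $\lambda\in[0,N)$, and $\lambda(u)\le\lambda(v)$ on every arc $(u,v)$ that is not backward. An interval of length $2\xi$ contains the labels of at most $2\xi|Q|+K$ nodes of $Q$. Hence every function $\psi$ that is constant on each region satisfies
\begin{equation}\label{eq:near}
|\{v:|\lambda(v)-\psi(v)|\le\xi\}|\le3\xi M.
\end{equation}

\subparagraph*{Thresholds.}
Let $\Gamma$ be the function with $\Gamma(0)=0$ and $\Gamma'(t)=\min\{1,t_+/\xi\}$, and let $\Lambda=(N+1)/\xi^3$. For $p\in\{1/R,\dots,(R-1)/R\}$ consider
\[
\Phi_p(\psi)=\sum_v\Big(\Gamma(\psi(v)-\lambda(v))-p\,(\psi(v)-\lambda(v))\Big)+\Lambda\sum_{(u,v)}(\psi(u)-\psi(v))^2
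\]
on the subspace of functions that are constant on each region. Each term of the first sum is at least $-1$, and $\Phi_p(0)\le N\nu$. The gradient is $\tau$-Lipschitz for $\tau=1/\xi+8d\Lambda$.

Run $\lceil2\tau(N+1)/\xi^2\rceil$ steps of gradient descent in this subspace, and call the result $\psi_p$. A step consists of an unconstrained gradient step followed by averaging over each region, so it takes $O(1)$ rounds. By the choice of $\tau$, every coordinate of its output is non-decreasing in $p$ and in every coordinate of its input. Thus $\psi_p$ is non-decreasing in $p$, and the sets $X_p=\{v:\lambda(v)<\psi_p(v)\}$ are nested. Put $X_0=\emptyset$, let $X_1$ contain all nodes, and let block $j$ be $X_{j/R}\setminus X_{(j-1)/R}$.

\subparagraph*{Analysis.}
By Fact~\ref{fact:gd}, the gradient at $\psi_p$ within the subspace has norm at most $\xi\sqrt\nu$. Take its inner product with the all-ones vector, which lies in the subspace. The quadratic term contributes nothing, so
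\[
\Big|\sum_v\Gamma'(\psi_p(v)-\lambda(v))-p\nu\Big|\le\xi\nu.
\]
With \eqref{eq:near} this gives $\big||X_p|-p\nu\big|\le4\xi M$. Each block therefore has at most $\nu/R+8\xi M\le2\eps M$ nodes.

Suppose that the block number decreases along an arc $(u,v)$ that is not backward. Then for some $p$ we have $\psi_p(u)\le\lambda(u)\le\lambda(v)<\psi_p(v)$. So either $\psi_p(v)-\psi_p(u)>\xi$, or $|\lambda(u)-\psi_p(u)|\le\xi$. Since $\Phi_p(\psi_p)\le N\nu$, the first case occurs on at most $(N+1)\nu/(\Lambda\xi^2)=\xi\nu$ arcs. By \eqref{eq:near}, the second occurs on at most $3d\xi M$ arcs. Summing over $p$ gives at most $4dR\xi M\le\eps M$ arcs.
\end{proof}

\subsection{Computing the Schedule}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diameter of $G$ is at most $2M$, so in $O(M_0)$ rounds every vertex can find out whether $M<M_0$, and if so learn the whole instance.

\subparagraph*{Small covers.}
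If $M<M_0$, all vertices compute the same optimal monotone sequential schedule and compress it, as in~\cite{CMRT}. We may assume $B\ne\emptyset$. Split $B$, in the order in which it is added, into groups of $s=\lceil\eps|B|\rceil$ vertices, the last possibly smaller. Add one group per batch. Before each group and after the last, remove all vertices of $A$ whose neighbors in $B$ have all been added. After a group is added, the cover has at most $s-1\le\eps M$ more vertices than the optimal schedule has just after adding the first vertex of that group. So we use at most $2\lceil1/\eps\rceil+1$ batches and pay at most $\OPT+\eps M$.

\subparagraph*{Large covers.}
If $M\ge M_0$, apply Lemmas~\ref{lem:degree}, \ref{lem:layer} and~\ref{lem:compress}. An arc is \emph{bad} if it is backward or if the block number decreases along it. Let $S$ consist of $S_0$ and the vertices $b_u$ for all bad arcs $(u,v)$. Then $|S|\le6\eps M$. Let $U_A$ and $U_B$ be the sets of unmatched vertices in $A$ and $B$. To \emph{switch} a set of nodes, we add all their vertices $b_v$ that are not yet in the cover in one batch, and remove all their vertices $a_v$ in the next. The schedule is:
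\begin{enumerate}
\item Add $S\cap B$.
\item For $j=1,\dots,R$, switch the nodes of block $j$ that have level less than $\theta$.
\item Remove $U_A$, and then add $U_B$.
\item For $j=1,\dots,R$, switch the remaining nodes of block $j$.
\item Remove $S\cap A$.
\end{enumerate}
It is monotone and has $4R+4$ batches. Each batch lies in one side of $H$, so it is independent.

For validity, we check that $b$ is added before $a$ is removed, for every edge $ab$ of $H$ with $a\in A$. This is clear if $a$ or $b$ lies in $S$, or if $ab\in\mu$. Otherwise, if both ends are matched, then $ab$ corresponds to an arc that is not bad. Neither the level nor the block number decreases along it, so its tail is switched no later than its head. If $a\in U_A$, then $b$ belongs to an early node and is added in Step~2. If $b\in U_B$, then $a$ belongs to a late node and is removed in Step~4. The ends cannot both be unmatched, as $\mu$ is maximal.

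Apart from $S$ and $\alpha\cap\beta$, the cover always contains at most one vertex of each node outside the current block, at most two of each node in it, and vertices from at most one of $U_A$ and $U_B$. Its size is thus at most
\[
|\alpha\cap\beta|+\nu+\max\{|U_A|,|U_B|\}+|S|+2\eps M\le(1+8\eps)M.
\]
Since $\OPT\ge M$, replacing $\eps$ by $\eps/8$ completes the proof.
\end{proof}

\appendix

\section{Roadmap of Appendix}
\begin{itemize}
\item Appendix~\ref{app:girth} proves Theorem~\ref{thm:girth}. We show that a tame graph has no short model of a dense graph. We then show that a nearly regular graph of large girth without such models would have to be infinite.
\item Appendix~\ref{app:lower} constructs graphs at the threshold and proves Theorem~\ref{thm:lower}.
\end{itemize}

\section{Graphs of Large Girth (Proof of Theorem~\ref{thm:girth})}\label{app:girth}

\subsection{Excluding Dense Models}

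Good schedules limit the number of perfect matchings.

\begin{lemma}\label{lem:count}
For every $\zeta>0$ there are $\delta>0$ and $C\ge1$ such that the following holds for every bipartite graph $F$ and every $m_0\ge1$. Suppose that every balanced subgraph of order $m>m_0$ with at most $Cm$ edges has overhead at most $\delta m$. Then every balanced subgraph of any order $m$ has at most $(m_0m^\zeta)^m$ perfect matchings.
\end{lemma}
\begin{proof}
Let $h_2$ be the binary entropy function. Choose $\delta\le1/6$ with $h_2(3\delta)\le\zeta\log(3/2)$, and let $C=\lceil2/\delta\rceil$. We use induction on $m$. For $m\le m_0$ the bound follows from $m!\le m_0^m$.

Let $F'$ be a balanced subgraph of order $m>m_0$ that has a perfect matching, and let $A',B'$ be its sides. Let $\pi$ be a uniformly random perfect matching of $F'$. Weight each edge by the probability that it lies in $\pi$, so that the total weight is $m$. Sample $Cm$ edges independently, in proportion to their weights. A vertex set that leaves weight more than $\delta m$ uncovered covers all sampled edges with probability at most $e^{-\delta Cm}<4^{-m}$. Hence $F'$ has a spanning subgraph with at most $Cm$ edges, each of whose vertex covers leaves weight at most $\delta m$ uncovered in $F'$.

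Take a sequential schedule of cost at most $(1+\delta)m$ for this subgraph. One of its covers $Z$ misses exactly $j=\lfloor m/2\rfloor$ vertices of $A'$. Let $S=A'\setminus Z$ and $T=B'\cap Z$, and let $\pi(S)$ be the set of partners of $S$. Then $|T|\le j+\delta m$ and $\E|\pi(S)\setminus T|\le\delta m$, so $\E|\pi(S)\oplus T|\le3\delta m$. By subadditivity and concavity, $\pi(S)$ has entropy at most $mh_2(3\delta)$. Given $\pi(S)$, the matching $\pi$ consists of perfect matchings of two balanced subgraphs of orders $j$ and $m-j$, both at most $2m/3$. By induction, the entropy of $\pi$ is at most
\[
mh_2(3\delta)+m\log\big(m_0(2m/3)^\zeta\big)\le m\log(m_0m^\zeta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense}
Let $f$ be admissible, let $s$ be a sufficiently large integer, and put $q=\lfloor s/100\rfloor$ and $\gamma=\Delta^{-s/1000}/(640s)$. Let $1\le N\le\Delta^s$. Let $F$ be a bipartite graph with at most $N$ vertices on each side, maximum degree at most $\Delta^q$, and $e\ge\gamma N\Delta^q$ edges. Then $F$ has no $5s$-model in an $f$-tame graph.
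\end{lemma}
\begin{proof}
Let $m=\lceil e/(4\Delta^q)\rceil$. If we pick $m$ disjoint edges one by one, we always have at least $e/2$ choices. So $F$ has at least $(e/2)^m/m!$ matchings of size $m$. They cover at most $(N^m/m!)^2$ different vertex sets. Using $m!\ge(m/3)^m$, some balanced subgraph of order $m$ has at least
\[
\Big(\frac{em}{6N^2}\Big)^m\ge\Big(\frac{\gamma^2\Delta^q}{24}\Big)^m\ge\Delta^{sm/200}
\]
perfect matchings, for large $s$.

Now suppose that the model exists. Take $\delta$ and $C$ from Lemma~\ref{lem:count} for $\zeta=10^{-4}$, and let $m_0=\Delta^{\zeta s}$. By Lemma~\ref{lem:model}, a balanced subgraph of order $t>m_0$ with at most $Ct$ edges has overhead at most $f(6Cst)$. As $f$ is admissible and $\log t\ge\zeta s$, this is at most $\delta t$ once $s$ is large. Lemma~\ref{lem:count} then bounds the number of perfect matchings above by $\Delta^{2\zeta sm}$, a contradiction.
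\end{proof}

\subsection{Banning Walks}

Let $J$ be a non-empty $f$-tame graph with degrees in $[\Delta/80,\Delta]$ and girth greater than $g$, where $g$ is sufficiently large in terms of $f$. We derive a contradiction by banning a sparse family of walks, so that the remaining walks from any vertex all have different ends.

All walks in this subsection are directed and non-backtracking, and may have length $0$. A walk is \emph{permitted} if no consecutive part of it, taken in the same direction, is banned. A \emph{fork of type $(y,y',i,j)$} is a pair of permitted walks, one of length $i$ from $y$ and one of length $j$ from $y'$, that end at the same vertex and do not share their last edge. Put $\theta(s)=\Delta^{0.16s}$. We ban walks in stages $s=1,2,\dots$, and ensure that after stage $s$:
\begin{enumerate}
\item[(I1)] distinct permitted walks of length at most $s$ with the same start have different ends;
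\item[(I2)] there are at most $\theta(s)$ forks of each type $(y,y',i,j)$ with $i,j\le s$.
\end{enumerate}
Later bans preserve these properties. For $s\le g/4$ they follow from the girth, and we ban nothing. Now let $s>g/4$, and put
\[
h=\lfloor s/2\rfloor,\qquad q=\lfloor s/100\rfloor,\qquad k=\Delta^{4q},\qquad\Lambda=(s+1)\Delta^2\theta(s).
\]
Deleting the first edge of each walk of length $s$, we see from (I2) for $s-1$ that each type with $i,j\le s$ has at most $\Delta^2\theta(s)$ forks.

\subparagraph*{Step 1: closed forks.}
For every $y$ and $j\le s$, ban the first walk of every fork of type $(y,y,s,j)$. This bans at most $\Lambda$ walks from each vertex. It also establishes (I1). Indeed, take two walks that violate (I1) and delete their common final edges. Two distinct walks remain, and they form a fork. If both are shorter than $s$, they violate (I1) for $s-1$. Otherwise one of them has just been banned.

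\medskip
Steps 2 and 3 are performed simultaneously for all vertices $y$ and all $i$ with $h<i\le s$. They refer to the walks that are permitted after Step~1. By (I1), the permitted walks from $y$ of length at most $i$ form a subtree $T$ of $J$ rooted at $y$. We use the following terms.
\begin{itemize}
\item A \emph{leaf} is a vertex of $T$ at depth $i$. To ban a leaf is to ban the walk in $T$ from $y$ to it.
\item The \emph{class} of a leaf is its ancestor at depth $i-h$, and its \emph{port} is its ancestor at depth $i-h+2q$.
\item The \emph{top} is the set of vertices of $T$ at depth less than $i-h+2q$.
\item A \emph{link} of a leaf $x$ is a walk of length at most $s$ that forms a fork with the walk in $T$ from $y$ to $x$.
\end{itemize}
If a link of $x$ contains a vertex $u$, then its part from $u$ to $x$ gives a fork of type $(y,u,i,j)$ with $j\le s$. Hence
\begin{equation}\label{eq:load}
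\text{every vertex of $J$ lies on links of at most $\Lambda$ leaves.}
\end{equation}

\subparagraph*{Step 2: links through the top.}
Ban every leaf that has a link meeting the top. By \eqref{eq:load} there are at most $\Lambda\Delta^{i-h+2q}$ such leaves.

\subparagraph*{Step 3: bundles.}
A \emph{bundle} is a set of $k$ leaves, not banned in Step~2 and with pairwise different classes, together with a link for each, such that all $k$ links start at the same vertex. Take a maximal family of bundles with disjoint sets of leaves, and ban the set $X$ of all their leaves.

\medskip
We check (I2). Fix a type $(y,y',i,j)$ with $i,j\le s$, and consider the forks of this type that remain. If $i>h$, their first walks end in leaves of fewer than $k$ classes, since otherwise we could add a bundle to the family. The same holds for their second walks if $j>h$. By (I1), there are therefore at most $k^2$ possibilities for the parts of the two walks that precede their last $\min\{i,h\}$ and $\min\{j,h\}$ edges. These last edges form a fork with both lengths at most $h$. So at most $k^2\theta(h)\le\theta(s)$ forks remain, as required.

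The heart of the proof is that Step~3 bans few leaves.

\begin{claim}\label{clm:bundle}
$|X|\le\Delta^{i-s/1000}$.
\end{claim}
\begin{proof}
Suppose not. We build a model that is excluded by Lemma~\ref{lem:dense}, with $N=\Delta^{i-h}$. For $x\in X$, let $W(x)$ consist of the vertices on its chosen link and on the path in $T$ from its port to $x$. This set avoids the top and has at most $2s$ vertices. By \eqref{eq:load}, every vertex lies in at most $\Delta^{h-2q}+\Lambda\le2\Delta^{h-2q}$ of these sets.

\subparagraph*{Selecting pairs.}
Number the children of each vertex of $T$ with distinct numbers from $\{1,\dots,\Delta\}$. Independently and uniformly, let each top vertex pick one of these $\Delta$ numbers, and assign to each class one of the two sides $A,B$ of $J$. Call a leaf \emph{live} if the following holds on the path from its class to its port: every top vertex that is not on the side assigned to the class is followed by the child whose number it picked. The path has exactly $q$ top vertices on each side. So, given the assigned sides, a leaf is live with probability $\pi=\Delta^{-q}$. The choices for different classes are independent, and each class has at most $\Delta^q$ ports of live leaves.

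Let $p=1/(40s\Delta^{h+q})$. An ordered pair $(x,x')$ of distinct leaves from one bundle is \emph{selected} if both leaves are live, their classes are assigned $A$ and $B$ respectively, and an independent coin of bias $p$ comes up. This has probability $p\pi^2/4$. Two different selected pairs $(x,x')$ and $(z,z')$ \emph{conflict} if $W(x)\cup W(x')$ meets $W(z)\cup W(z')$, or if they have the same pair of classes.

Condition on $(x,x')$ being selected. There are at most $8s\Delta^{h-2q}$ leaves $z$ such that $W(z)$ meets $W(x)\cup W(x')$. Each lies in fewer than $2k$ ordered pairs. In at most four of them, the other leaf has the class of $x$ or of $x'$. Each of the rest is selected with conditional probability at most $p\pi/2$. The expected number of conflicts of the first kind is thus at most
\[
8s\Delta^{h-2q}\cdot p(4+k\pi)\le16sp\Delta^{h+q}=2/5.
\]
In a conflict of the second kind, $z$ is one of at most $\Delta^h$ leaves, and it determines $z'$. These conflicts contribute at most $p\Delta^h\le1/10$. So with conditional probability at least $1/2$, the pair $(x,x')$ has no conflict. In some outcome, the number of selected pairs without a conflict is therefore at least
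\[
|X|(k-1)\,p\pi^2/8\ \ge\ \frac{|X|\Delta^{q-h}}{640s}\ \ge\ \gamma N\Delta^q.
\]
Regard these pairs as the edges of a graph $F$ on their classes. It is simple and bipartite, and has at most $N$ vertices. Different edges use different ports, so its maximum degree is at most $\Delta^q$.

\subparagraph*{The model.}
The terminal of a class is the class itself if it lies on its assigned side, and otherwise the child that it picked. For an edge $(x,x')$, go down $T$ from the terminal of the class of $x$ to the port of $x$. Continue along a path in the connected set $W(x)\cup W(x')$ to the port of $x'$, and go up $T$ to the other terminal. This is a path from $A$ to $B$ with at most $5s$ vertices, and no terminal is an inner vertex of it. Two such paths can meet only in top vertices that belong to a common end class, so disjoint edges have disjoint paths.

Let $\mu$ consist of the second, fourth, \dots\ edges of all these paths. Consider an inner vertex $u$ that lies on two paths. If $u$ is on the side assigned to its class, both paths match it to its parent. Otherwise both match it to the child that it picked. So $\mu$ is a matching, and we have a $5s$-model of $F$ in $J$. This contradicts Lemma~\ref{lem:dense}.
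\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Run all stages. A walk of length $i$ can be banned only in a stage $s>g/4$ with $i\le s<2i$. For large $g$, each of the three steps of such a stage bans at most $\Delta^{i-s/1000}$ walks of length $i$ from any one vertex. So the number of banned walks of length $i$ from a vertex is at most $3i\Delta^{0.999i}$, and is zero for $i\le g/8$.

Let $w_t$ be the number of permitted walks of length $t$ from a fixed vertex, and let $\lambda=\Delta/200$. We show by induction that $w_{t+1}\ge\lambda w_t$. Each permitted walk has at least $\Delta/80-1\ge2\lambda$ extensions by one edge. An extension that is not permitted consists of a permitted walk of length $t+1-i$ followed by a banned walk of length $i$, for some $i$. By induction, and since $\Delta^{0.001}=512$, the number of these is at most
\[
\sum_{g/8<i\le t+1}3i\Delta^{0.999i}\,w_{t+1-i}\le\lambda w_t\sum_{i>g/8}3i\Big(\frac{200}{512}\Big)^i\le\lambda w_t.
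\]
Thus $w_t\ge\lambda^t$ for all $t$. But (I1) gives $w_t\le|V(J)|$, a contradiction.
\end{proof}

\section{Lower Bounds for Distributed Computation of Schedules}\label{app:lower}

\subsection{Graphs at the Threshold}

Fix $d$ such that $d-1$ is a prime congruent to $1$ modulo $4$. Constants in this subsection may depend on $d$. Lubotzky, Phillips and Sarnak~\cite{LPS} construct arbitrarily large $d$-regular bipartite graphs $R$ with girth $\Omega(\log|V(R)|)$ whose eigenvalues, other than $\pm d$, have absolute value at most $2\sqrt{d-1}$. For such an $R$, let $g$ be the largest multiple of $8$ that is less than its girth.

\begin{lemma}\label{lem:lift}
For every large $R$ as above there is a connected $d$-regular bipartite graph $J$ of girth greater than $g$, with $|V(R)|\le|V(J)|\le2^{O(g)}$, in which every subgraph with $m\ge2$ vertices has pathwidth $O(m/\log m)$.
\end{lemma}
\begin{proof}
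Color the edges of $R$ independently and uniformly with $k=(8d)^4g$ colors. A path with $g$ edges is \emph{bad} if at most $g/2$ colors occur on it an odd number of times. On a bad path at least $g/4$ edges repeat an earlier color, so a path is bad with probability at most $2^g(g/k)^{g/4}=(4d)^{-g}$. It shares edges with at most $g^2d^g$ other such paths. By the Lov\'asz Local Lemma, some coloring has no bad path.

On the vertex set $V(R)\times\{0,1\}^k$, join $(u,z)$ to $(v,z')$ if $uv\in E(R)$ and $z,z'$ differ exactly in the coordinate given by the color of $uv$. Let $J$ be a component of this lift. It has the stated degree, girth and size. Call $z$ the \emph{position} of $(u,z)$. The ends of any path with $g$ edges in $J$ have positions at Hamming distance more than $g/2$. As every cycle contains such a path, the vertices with positions in a Hamming ball of radius $g/4$ induce a forest.

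We claim that from any subgraph with $m$ vertices we can delete $16dm/g+1$ or fewer vertices so that every component has at most $(1-g/(64k))m$ vertices.

Suppose first that more than $m/2$ of the vertices have positions within distance $g/8$ of some point. One of the spheres around that point with radius in $(g/8,g/4]$ contains the positions of at most $8m/g$ vertices. Delete these. Fewer than $m/2$ vertices lie outside the sphere. Those inside induce a forest, in which one more deletion leaves components of size at most $m/2$.

Otherwise, the Hamming distances between ordered pairs of vertices sum to at least $m^2g/16$. Let $m_j\le m/2$ be the number of vertices that have the less frequent value in coordinate $j$. The same sum equals $\sum_j2m_j(m-m_j)$, so $\sum_jm_j\ge mg/32$. Hence at least $g/32$ coordinates have $m_j\ge mg/(64k)$. Every edge changes just one coordinate, so one of these coordinates is changed by at most $16dm/g$ edges. Deleting an end of each of these edges proves the claim.

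Since $g/(64k)$ is a constant, recursion gives pathwidth $O(m/g+\log m)$. This is $O(m/\log m)$, because $\log m=O(g)$.
\end{proof}

For odd $\ell\ge1$, let $J^\ell$ and $R^\ell$ arise from $J$ and $R$ by replacing every edge with a path of $\ell$ edges. Let $\cG_{d,\ell}$ be the class of all subgraphs of the graphs $J^\ell$. It is hereditary and has maximum degree $d$.

\begin{lemma}\label{lem:overhead}
There is $C_d$ such that, for every odd $\ell$, the class $\cG_{d,\ell}$ has overhead at most $C_dM/(\ell\log M)$ for all sufficiently large $M$.
\end{lemma}
\begin{proof}
De Berg, Jansen and Mukherjee~\cite{dBJM} show that in a graph of pathwidth $w$, any two independent sets of the same size $t$ are connected by single additions and removals through independent sets of size at least $t-\max\{w,1\}$. Pad the smaller side of $G[\alpha\oplus\beta]$ with isolated vertices, apply this to the two sides, and take complements. It follows that the overhead is at most $\max\{w,1\}$, where $w$ is the pathwidth of $G[\alpha\oplus\beta]$.

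That graph has at most $2M$ vertices, so for $\ell=1$ we apply Lemma~\ref{lem:lift}. For $\ell\ge3$, it contains at most $2M/(\ell-1)$ of the subdivided edges in full. These correspond to a subgraph of $J$ with at most $4M/(\ell-1)$ vertices. Subdividing its edges, and adding isolated vertices and pendant paths, increases the pathwidth by at most $2$. Lemma~\ref{lem:lift} again gives the bound.
\end{proof}

\subsection{An $\Omega(\log n)$ Lower Bound}

A fast algorithm cannot tell $J^\ell$ from $R^\ell$, and in $R^\ell$ good schedules do not exist. Ramanujan graphs were used to exclude good schedules in~\cite{CMRT}, and are a standard way to bound local algorithms~\cite{BSV}. Below, the algorithm may know $n$, and IDs come from $\{1,\dots,n^3\}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $d\ge102$ as above and an odd $\ell$, and let $g\to\infty$. Consider the instance $J^\ell$, with its two sides as $\alpha$ and $\beta$. It has $n\le2^{O(g)}$ vertices, so $g=\Omega(\log n)$. Suppose that a deterministic algorithm computes a schedule for it in $T\le g/10$ rounds, for all assignments of IDs.

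Label the vertices of $J^\ell$, and also those of $R^\ell$, independently and uniformly from $\{1,\dots,n^3\}$. In each graph the labels are distinct with probability at least $1-1/n$. Run the algorithm on both graphs, with the same value of $n$. A vertex that sees two equal labels acts as in the schedule $\alpha,\alpha\cup\beta,\beta$. There are finitely many possible views, so by padding we may assume that all outputs have the same length. Let $V_i$ be the $i$-th set that is output.

The subdivisions are models of $J$ and $R$. Let $V_i^*$ be the projection from Lemma~\ref{lem:model}, where for each matching edge we take $c(h)$ to be the end in $A$ of the subdivided edge that contains it. Whether a terminal lies in $V_i^*$ depends only on the labels within distance $T+\ell$. These neighborhoods are the same trees in both graphs. So the probability that a terminal in $A$ lies outside $V_i^*$ is a number $p_A(i)$ that does not depend on the terminal or on the graph. Define $p_B(i)$ likewise.

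When the labels on $R^\ell$ are distinct, the view of each edge also occurs in a legal run on $J^\ell$. Then $V_i$ covers $R^\ell$, and so $V_i^*$ covers $R$. Let $N$ be the size of a side of $R$. By the expander mixing lemma, the numbers of vertices outside $V_i^*$ on the two sides then have product at most $4N^2/d$. By the girth, all but an $o(1)$ fraction of the pairs of vertices of $R$ are more than $2(T+\ell)$ apart, and so behave independently. Taking expectations, for every $i$,
\[
p_A(i)\,p_B(i)\le4/d+o(1)\le5/d.
\]

Let $\kappa=3/\sqrt d<0.3$. As $p_A$ starts at $0$ and ends at $1$, there is an $i$ with $p_A(i)\le\kappa<p_A(i+1)$. Then $p_B(i+1)\le\kappa$. Let $m$ be the size of a side of $J$. On $J^\ell$ we get $\E|V_i^*\cup V_{i+1}^*|\ge(2-2\kappa)m$. Hence some assignment of distinct IDs has $|V_i^*\cup V_{i+1}^*|\ge(2-2\kappa-o(1))m$. This union is contained in $(V_i\cup V_{i+1})^*$, and $M=m+|\mu|$, where $\mu$ is the matching of the model. By \eqref{eq:proj}, the cost of the computed schedule is at least
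\[
M+(1-2\kappa-o(1))m.
\]

For the first part of the theorem, take $d=102$ and $\ell\ge C_d/c$. Since $M\le d\ell m$, the cost is at least $(1+0.4/(d\ell)-o(1))M$, and we let $\eps=0.3/(d\ell)$. For the second part, take $\ell=1$, so that $M=m$, and choose $d$ with $2\kappa<\eps$. In both cases Lemma~\ref{lem:overhead} gives the claimed overhead for $\cG_{d,\ell}$.
\end{proof}

\end{document}
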